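\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NN}{\mathbf{N}}
\newcommand{\PER}{\mathbf{PER}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\rel}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\const}{\mathsf{k}}
\newcommand{\inj}{\mathsf{in}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\tg}{\mathsf{tag}}
\newcommand{\amb}{\mathsf{amb}}
\newcommand{\avoid}{\mathsf{avoid}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\two}{\mathbf{2}}

\title{Concurrent realizers and the failure of parametricity\\ in the PER model}
\author{Claude}
\date{Autonomous unpublished manuscript}

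\begin{document}
\maketitle

\begin{abstract}
We show that the PER model of the second-order lambda calculus over Kleene's
first algebra fails to be relationally parametric in a strong sense: some closed
type is inhabited in this model but has no parametric element. The type is
therefore empty in the parametric PER model of Bainbridge, Freyd, Scedrov and
Scott. Its inhabitant is nevertheless dinatural. It is a concurrent program, built
with Berger and Tsuiki's method of racing computations that are correct whenever
they terminate. The same construction shows that the parametricity principles for
relations of arities $2,3,4,\ldots$ are mutually independent. For every $n\ge2$
there is a closed type which is inhabited in the PER model made parametric for
the arities in a set $I$ if and only if $n\notin I$. In particular, binary
parametricity does not imply ternary parametricity, and ternary parametricity
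does not imply binary parametricity.
\end{abstract}

\section{Introduction}

A polymorphic program is expected to do the same thing at all types. There are
two classical ways of making this precise. The first asks for one untyped
algorithm that serves for every instance~\cite{Strachey}. The second, due to
Reynolds~\cite{Reynolds}, asks that the instances preserve all relations between
types. It is the source of representation independence and of `free
theorems'~\cite{Wadler}.

The standard semantics of the first kind is the PER model~\cite{Girard,Troelstra},
which is also the model of polymorphism found inside the effective
topos~\cite{Hyland}. Its types are partial equivalence relations (PERs) on the
natural numbers, and its universal quantifier is intersection. Bainbridge, Freyd,
Scedrov and Scott~\cite{BFSS} obtained a model of the second kind by removing from
each intersection the elements that do not preserve binary relations. The question
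of how far uniformity alone falls short of relational parametricity goes back to
that work. At the encodings of algebraic data types the unmodified model behaves
as parametricity predicts~\cite{HRR}, and uniform families that respect
isomorphisms are dinatural~\cite{FRR1,FRR2}. To our knowledge it has remained open
whether these good properties extend to relational parametricity, and whether any
closed type is inhabited in one of the two models and empty in the other. A second
open question is whether the arity of the relations matters.

An example shows where the difficulty lies. With the usual encodings of sums and
negation, put
\begin{equation}\label{eq-tau}
\begin{aligned}
W &= \neg\alpha+\neg\neg\alpha, &\qquad
K &= \forall\gamma\,\forall\delta.\,(E\to W)\to W,\\
E &= \gamma+(\gamma\to(\delta+\neg\delta)), &
\tau &= \forall\alpha.\,K\to W.
\end{aligned}
\end{equation}
An element of $W$ says whether $\alpha$ is empty. An element $F$ of $K$ promises
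to give this information, but only when applied to a function which gives it
already. So it seems that a program of type $\tau$ can make no use of its argument.

One might apply $F$ in parallel to the two constant functions `empty' and
`nonempty'. One of these calls is legitimate and returns the right answer.
However, $F$ has no obligations regarding the other call, which may finish first
with the wrong answer.

Berger and Tsuiki~\cite{BT} met this obstacle when extracting concurrent programs
from proofs. They overcame it by strengthening implication to \emph{restriction}:
a computation must terminate if a given condition holds, and must be correct if it
terminates, whether or not the condition holds. Computations of this kind can be
raced with McCarthy's ambiguous choice~\cite{McCarthy} as soon as one of their
conditions is classically known to be true.

We show that the two calls of $F$ can be turned into restrictions. Each argument
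watches the call in which it takes part, and changes its value on all large inputs
if the call confirms its guess. The type $E$ has instances that avoid any given
finite set of numbers, so the changed argument would be legitimate if the guess
were wrong. Hence a wrong guess is never confirmed. Since the race has only one
possible result, it defines an extensional function, and $\tau$ is inhabited.
Relations do not detect this property of $E$, and no element of $\tau$ preserves
them (Theorem~\ref{thm-tau}).

We then use the same race to compare arities. For a set $I$ of positive integers,
let $\PER_I$ be the model in which the construction of~\cite{BFSS} is carried out
for all arities in $I$. For each $n\ge2$ we give a closed type that is inhabited
in $\PER_I$ exactly when $n\notin I$ (Theorem~\ref{thm-arity}). Thus parametricity
of arity $n$ does not follow even from parametricity of all other finite arities
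together.

Organization of the paper: Section~\ref{sec-models} defines the models and their
relational interpretations. Section~\ref{sec-race} constructs the concurrent
program. Section~\ref{sec-tau} applies it to $\tau$, and Section~\ref{sec-arity}
proves the independence of the arities. Section~\ref{sec-concl} discusses related
work and the questions that remain. The metatheory is classical.

\section{PER models of polymorphism}\label{sec-models}

\subsection{Types and PERs}

We write $e\cdot a$ for the value, if any, of the $e$th partial computable
function at $a$. Application associates to the left, and $\pair{-,-}$ is a
computable pairing. A \emph{PER} is a symmetric and transitive relation $R$ on
$\NN$. We write $a:R$ for $a\,R\,a$ and call $a$ an \emph{element} of $R$. The PER
$R\to R'$ relates $e$ and $e'$ if, whenever $a\,R\,a'$, the numbers $e\cdot a$ and
$e'\cdot a'$ are defined and related by $R'$.

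Types are those of the second-order lambda calculus,
\[ A,B ::= \alpha \mid A\to B \mid \forall\alpha.\,A. \]
An \emph{environment} $\xi$ assigns PERs to type variables. A \emph{PER
interpretation} assigns to each $A$ and $\xi$ a PER $\sem A\xi$, depending only on
the values of $\xi$ at the free variables of $A$, such that
\begin{itemize}
\item[-] $\sem\alpha\xi=\xi(\alpha)$ and $\sem{A\to B}\xi=\sem A\xi\to\sem B\xi$;
\item[-] $\sem{\forall\alpha.\,A}\xi$ is obtained from
$\bigcap_R\sem A\xi[\alpha\mapsto R]$ by retaining some of its equivalence classes.
\end{itemize}

Let $t$ be a term and let $\eta$ assign numbers to its free variables. The value
$t[\eta]$ is computed after erasing all types. Application is interpreted by
`$\cdot$', and $(\lambda x.\,t)[\eta]$ is the index of
$a\mapsto t[\eta[x\mapsto a]]$ given by the s-m-n theorem. A PER interpretation
is a \emph{PER model} if it has the following soundness property.
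\begin{quote}
(S) If $\Gamma\vdash t:A$, and $\eta(x)$, $\eta'(x)$ are equivalent in $\sem B\xi$
for each $x:B$ in $\Gamma$, then $t[\eta]$, $t[\eta']$ are defined and equivalent
in $\sem A\xi$.
\end{quote}

\subsection{Relations and parametricity}

Let $m\ge1$. An \emph{$m$-ary relation} on PERs $R_1,\ldots,R_m$ is a set of tuples
$\vec a=(a_1,\ldots,a_m)$, with $a_l:R_l$, that is closed under replacing entries
by equivalent ones. The PERs $R_l$ are part of the data. The relation $\Eq_m(R)$
on $R,\ldots,R$ consists of the tuples of mutually equivalent elements of $R$.

An \emph{$m$-ary environment} $\rho$ assigns $m$-ary relations to type variables.
Its \emph{components} are the environments $\rho_1,\ldots,\rho_m$ given by the
underlying PERs. We define $\Eq_m(\xi)$ pointwise. In any PER interpretation, a
relation $\rel A\rho$ on $\sem A\rho_1,\ldots,\sem A\rho_m$ is defined by the
usual clauses, in which all tuples are understood to consist of elements of the
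appropriate PERs:
\begin{align*}
\rel\alpha\rho &= \rho(\alpha),\\
\rel{A\to B}\rho &= \{\vec f\mid (f_l\cdot a_l)_l\in\rel B\rho
   \text{ for all }\vec a\in\rel A\rho\},\\
\rel{\forall\alpha.\,A}\rho &= \{\vec e\mid \vec e\in\rel A\rho[\alpha\mapsto S]
   \text{ for all $m$-ary relations }S\}.
\end{align*}
By induction, $\rel A\rho$ is closed under equivalence and depends only on the
values of $\rho$ at the free variables of $A$. For closed types we omit
environments. A PER model is \emph{$m$-parametric} if it satisfies Reynolds'
identity extension property
\begin{equation}\label{eq-ie}
\rel A\,\Eq_m(\xi)=\Eq_m(\sem A\xi)\qquad\text{for all $A$ and $\xi$}.
\end{equation}
Relational parametricity in the usual sense is the case $m=2$.

For a set $I$ of positive integers, define the interpretation $\PER_I$,
simultaneously with its relations, by retaining in $\sem{\forall\alpha.\,A}\xi$
those elements $e$ of the intersection for which
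\begin{equation}\label{eq-retain}
(e,\ldots,e)\in\rel A\,\Eq_m(\xi)[\alpha\mapsto S]
\qquad\text{for all $m\in I$ and all $m$-ary relations $S$}.
\end{equation}
This condition respects equivalence. The standard PER model is
$\PER=\PER_\emptyset$, and $\PER_{\{2\}}$ is the parametric model of~\cite{BFSS}.
The next proposition is well known in these two cases, and its proof does not
depend on $I$.

\begin{prop}\label{prop-model}
$\PER_I$ is a PER model, and it is $m$-parametric for every $m\in I$.
\end{prop}
\begin{proof}
We prove (\ref{eq-ie}) for $m\in I$ by induction on $A$. Variables and function
types are immediate. If $\vec e\in\rel{\forall\alpha.\,A}\Eq_m(\xi)$, take
$S=\Eq_m(R)$ for an arbitrary $R$. The induction hypothesis shows that the $e_l$
are equivalent in every instance of $A$, and hence in
$\sem{\forall\alpha.\,A}\xi$. The converse follows from (\ref{eq-retain}) and
closure under equivalence.

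A simultaneous induction on $A$ now gives
\[
\sem{A[B/\alpha]}\xi=\sem A\xi[\alpha\mapsto\sem B\xi],\qquad
\rel{A[B/\alpha]}\rho=\rel A\rho[\alpha\mapsto\rel B\rho]
\]
for $\rho$ of arity in $I$. In the quantifier case of the first equation,
(\ref{eq-ie}) for $B$ shows that the two sides retain the same elements.

Finally, we prove (S) by induction on typing derivations, together with the
following statement for $m\in I$: if $(\eta_l(x))_l\in\rel B\rho$ for each $x:B$
in $\Gamma$, then $(t[\eta_l])_l\in\rel A\rho$. Variables, abstraction and
application are immediate, and type application follows from the substitution
equations. For type abstraction we must check that $t[\eta]$ is retained. By
(\ref{eq-ie}), the tuple $(\eta,\ldots,\eta)$ is related at $\Eq_m(\xi)$. It stays
so after $\alpha$ is reassigned, because $\alpha$ is not free in $\Gamma$. The
relational induction hypothesis therefore gives (\ref{eq-retain}). Both statements
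for the type abstraction then follow from the induction hypotheses.
\end{proof}

\begin{lem}\label{lem-close}
Suppose that, in $\PER_I$, we have $e:\sem A\xi$ for all $\xi$, and
$(e,\ldots,e)\in\rel A\rho$ for all $\rho$ of arity in $I$. Then the same holds
for $\forall\alpha.\,A$, and hence for the universal closure of $A$.
\end{lem}
\begin{proof}
The number $e$ lies in the intersection and satisfies (\ref{eq-retain}), so it is
retained. The relational statement is then the clause for $\forall$.
\end{proof}

\subsection{Negations, sums and constant functions}

For the rest of this section and in Section~\ref{sec-race} we work in an arbitrary
PER model. We use the encodings
\[
\zero=\forall\varepsilon.\,\varepsilon,\qquad \neg A=A\to\zero,\qquad
A_0+\cdots+A_r=\forall\varepsilon.\,(A_0\to\varepsilon)\to\cdots\to
(A_r\to\varepsilon)\to\varepsilon,
\]
where $\varepsilon$ is fresh. A sum with one summand means that summand. Let
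$\const(a)$ and $\inj_j(a)$ be the values of $\lambda x.\,y$ and
$\lambda f_0\ldots f_r.\,f_j\,y$ at $y=a$. Choose indices $p_j$ with
$p_j\cdot a=\pair{j,a}$, put
\[ \dec(z)\simeq z\cdot p_0\cdot\ldots\cdot p_r, \]
and let $\tg(z)$ be the first component of $\dec(z)$. These are partial computable
functions. The number of summands will be clear from the context.

\begin{lem}\label{lem-basic}
Let $A=A_0+\cdots+A_r$ with $r\ge1$.
\begin{enumerate}
\item\label{b-neg} $\sem{\neg B}\xi$ is $\NN\times\NN$ if $\sem B\xi$ is empty, and
is empty otherwise. If $f_l:\sem{\neg B}\rho_l$ for all $l$, then
$\vec f\in\rel{\neg B}\rho$.
\item\label{b-inj} If $a:\sem{A_j}\xi$, then $\inj_j(a):\sem A\xi$. If
$\vec a\in\rel{A_j}\rho$, then $(\inj_j(a_l))_l\in\rel A\rho$.
\item\label{b-dec} If $z:\sem A\xi$, then $\dec(z)=\pair{j,a}$ for some $j\le r$
and $a:\sem{A_j}\xi$.
\item\label{b-tag} If $\vec z\in\rel A\rho$, then all $z_l$ have the same tag.
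\item\label{b-const} Let $\vec\gamma$ be a possibly empty list of variables not
free in $C$, and let $c_l:\sem C\rho_l$ for all $l$. If $\rel B\rho'$ is empty for
every $\rho'$ that agrees with $\rho$ outside $\vec\gamma$, then
$(\const(c_l))_l\in\rel{\forall\vec\gamma.\,B\to C}\rho$.
\end{enumerate}
\end{lem}
\begin{proof}
(\ref{b-neg}) Instantiating $\varepsilon$ with the empty PER shows that
$\sem\zero$ is empty. This gives the first statement. In the second,
$\sem B\rho_1$ is empty, so $\rel B\rho$ is empty and there is nothing to check.

(\ref{b-inj}) The first statement is an instance of (S). For the second, fix a
relation for $\varepsilon$ and related tuples $\vec f_0,\ldots,\vec f_r$. Applying
the $\inj_j(a_l)$ to them gives the tuple obtained by applying $\vec f_j$ to
$\vec a$, which is related.

(\ref{b-dec}) Let $T_\xi$ relate $\pair{j,a}$ and $\pair{j,a'}$ whenever $j\le r$
and $a,a'$ are equivalent in $\sem{A_j}\xi$. Then $p_j:\sem{A_j}\xi\to T_\xi$.
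Instantiating $\varepsilon$ with $T_\xi$ gives $\dec(z):T_\xi$.

(\ref{b-tag}) Interpret $\varepsilon$ by the relation on
$T_{\rho_1},\ldots,T_{\rho_m}$ that consists of the tuples with equal first
components. Each $(p_j,\ldots,p_j)$ is related at $A_j\to\varepsilon$. Hence the
numbers $\dec(z_l)$ have equal first components.

(\ref{b-const}) By (S), $\const(c_l)$ is an element of every instance of
$B\to C$, under any final segment of the quantifiers $\forall\vec\gamma$. The
remaining relational condition is vacuous.
\end{proof}

By (\ref{b-inj}) and (\ref{b-dec}), a sum is nonempty exactly when one of its
summands is.

\section{Restriction and concurrency}\label{sec-race}

\subsection{Races}

The following is the interpretation of restriction in~\cite{BT}, stated for
numerical computations. Let $V\subseteq\NN$ and let $P$ be a proposition. A
computation $q$ \emph{realizes $V|_P$} if
\begin{enumerate}
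\item[(i)] $q$ terminates if $P$ holds, and
\item[(ii)] if $q$ terminates, then its value lies in $V$.
\end{enumerate}
Let $\amb(q_0,\ldots,q_r)$ dovetail the computations $q_i$ and return the first
value found. The next lemma is the form in which we need the rules (Conc-lem) and
(Class-orelim) of~\cite{BT}.

\begin{lem}\label{lem-race}
If $q_i$ realizes $V|_{P_i}$ for each $i\le r$ and some $P_i$ holds, then
$\amb(q_0,\ldots,q_r)$ terminates with a value in $V$.
\end{lem}
\begin{proof}
Some $q_i$ terminates by (i), and the value that is found first lies in $V$ by (ii).
\end{proof}

The value may depend on running times. To obtain an element of a function type, we
will have to remove this dependence afterwards.

\subsection{States}

Let $k\ge2$ and let $\vec\alpha=\alpha_1,\ldots,\alpha_{k-1}$ be distinct
variables. The \emph{state} of $\vec\alpha$ in $\xi$ is the largest $j$ such that
$\xi(\alpha_j)$ is nonempty, or $0$ if there is no such $j$. Define
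\begin{align*}
C_0(\vec\alpha)&=\neg(\alpha_1+\cdots+\alpha_{k-1}), &
W(\vec\alpha)&=C_0(\vec\alpha)+\cdots+C_{k-1}(\vec\alpha),\\
C_j(\vec\alpha)&=\neg(\neg\alpha_j+\alpha_{j+1}+\cdots+\alpha_{k-1}), &
M(\vec\alpha)&=\neg C_0(\vec\alpha)+\cdots+\neg C_{k-1}(\vec\alpha),
\end{align*}
where $0<j<k$. Then $\sem{C_j(\vec\alpha)}\xi$ is nonempty exactly when the state
is $j$. An element of $W$ names the state, and an element of $M$ names a number
that is not the state. For $k=2$, the type $W$ is the one in (\ref{eq-tau}). We put
$w_j=\inj_j(0)$.

Any $m$-tuple of states occurs as the tuple of states of the components of some
$m$-ary environment: choose suitable PERs and take the empty relations on them.

\begin{lem}\label{lem-states}
Omit the argument $\vec\alpha$ from the notation.
\begin{enumerate}
\item\label{s-elem} If the state in $\xi$ is $s$, then $w_s:\sem W\xi$, and every
element of $\sem W\xi$ has tag $s$.
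\item\label{s-W} If all components of $\rho$ have state $s$, then
$(w_s,\ldots,w_s)\in\rel W\rho$. If two components have different states, then
$\rel W\rho$ is empty.
\item\label{s-C} If no component of $\rho$ has state $j$, then
$(0,\ldots,0)\in\rel{\neg C_j}\rho$. Otherwise $\rel{\neg C_j}\rho$ is empty.
\item\label{s-M} $\rel M\rho$ is nonempty if and only if some $j<k$ is the state
of no component of $\rho$.
\end{enumerate}
\end{lem}
\begin{proof}
We use Lemma~\ref{lem-basic}. Part~(\ref{s-elem}) holds since $C_s$ is the only
nonempty summand and, being a negation, contains $0$. The first statement of
(\ref{s-W}) follows from the relational parts of
Lemma~\ref{lem-basic}(\ref{b-neg},\,\ref{b-inj}). The second follows from
(\ref{s-elem}) and Lemma~\ref{lem-basic}(\ref{b-tag}). Part~(\ref{s-C}) is an
instance of Lemma~\ref{lem-basic}(\ref{b-neg}).

For (\ref{s-M}), if $j$ is the state of no component, apply $\inj_j$ to the tuple
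in (\ref{s-C}). Conversely, a tuple in $\rel M\rho$ has a common tag $j$. Then
$\neg C_j$ is nonempty in every component, so no component has state $j$.
\end{proof}

\subsection{A type that avoids finite sets}

Recall that $E=\gamma+(\gamma\to(\delta+\neg\delta))$. The next two lemmas express
the difference between relations and uniform computation on which our results rest.

\begin{lem}\label{lem-E-rel}
$\rel E\rho$ is nonempty for every environment $\rho$ of every arity.
\end{lem}
\begin{proof}
If $\rho(\gamma)$ contains a tuple, apply $\inj_0$ to it. Otherwise, choose for
each $l$ an element $d_l$ of $\sem{\delta+\neg\delta}\rho_l$. This is possible
because one of the two summands is nonempty. By
Lemma~\ref{lem-basic}(\ref{b-const}), the tuple $(\const(d_l))_l$ is related at
$\gamma\to(\delta+\neg\delta)$. Apply $\inj_1$ to it.
\end{proof}

\begin{lem}\label{lem-E-escape}
For every $t\in\NN$ there are values of $\gamma$ and $\delta$ for which all
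elements of $E$ are at least $t$.
\end{lem}
\begin{proof}
Choose $b$ such that $\dec(z)=\pair{0,b}$ holds for no $z<t$. There are only
finitely many $g$ with $\dec(z)=\pair{1,g}$ for some $z<t$. Choose $d$ such that
$\dec(g\cdot b)=\pair{0,d}$ holds for none of these $g$. Interpret $\gamma$ by
$\{(b,b)\}$ and $\delta$ by $\{(d,d)\}$.

Let $z$ be an element of $E$. By Lemma~\ref{lem-basic}(\ref{b-dec}), either
$\dec(z)=\pair{0,b}$, or $\dec(z)=\pair{1,g}$ where $g\cdot b$ is an element of
$\delta+\neg\delta$. In the second case $\dec(g\cdot b)=\pair{0,d}$, since
$\neg\delta$ is empty. In both cases $z\ge t$.
\end{proof}

The number $d$ need not be computable from $t$. It is used in the correctness
proof below, but not in the program.

\subsection{Eliminating a state}

Fix $k\ge2$ and $W=W(\vec\alpha)$, where $\gamma,\delta$ do not occur in
$\vec\alpha$. Call a number $G$ a \emph{responder for $\xi$} if
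\[
x:\sem{E\to W}\xi'\quad\text{implies}\quad G\cdot x:\sem W\xi
\]
for every $\xi'$ that agrees with $\xi$ outside $\gamma,\delta$.

\begin{lem}\label{lem-avoid}
There is a partial computable function $\avoid$, depending only on $k$, with the
following property. If $G$ is a responder for $\xi$ and the state in $\xi$ is $s$,
then $\avoid(G)$ is defined and belongs to $V=\{j<k\mid j\ne s\}$.
\end{lem}
\begin{proof}
For $i<k$ let $i^+=(i+1)\bmod k$, so that $i^+\ne i$. By the recursion theorem we
can compute from $G$ and $i$ a number $x$ such that, for all $z$,
\[
x\cdot z=
\begin{cases}
w_{i^+}&\text{if $\tg(G\cdot x)$ halts within $z$ steps with value $i$},\\
w_i&\text{otherwise.}
\end{cases}
\]
The computation $q_i$ runs $\tg(G\cdot x)$. It returns $i^+$ if the value is $i$,
and returns $i$ if the value is any other number. We show that $q_i$ realizes
$V|_{s=i}$. We use the following observation, in which $\xi'$ agrees with $\xi$
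outside $\gamma,\delta$.
\begin{quote}
($*$) If, for some $\xi'$, we have $x\cdot z=w_s$ for all $z:\sem E\xi'$, then
$\tg(G\cdot x)=s$.
\end{quote}
Indeed, in that case $x:\sem{E\to W}\xi'$. Hence $G\cdot x:\sem W\xi$, and
Lemma~\ref{lem-states}(\ref{s-elem}) applies.

\emph{Case 1: $\tg(G\cdot x)$ is undefined or different from $i$.} Then
$x\cdot z=w_i$ for all $z$. If $s$ were $i$, ($*$) would give $\tg(G\cdot x)=i$.
So $s\ne i$. If $q_i$ terminates, its value $i$ therefore lies in $V$.

\emph{Case 2: $\tg(G\cdot x)$ halts with value $i$, say in $t$ steps.} Then
$x\cdot z=w_{i^+}$ for all $z\ge t$. By Lemma~\ref{lem-E-escape}, this equation
holds for all elements $z$ of $\sem E\xi'$, for a suitable $\xi'$. If $s$ were
$i^+$, ($*$) would give $\tg(G\cdot x)=i^+\ne i$. So $q_i$ terminates with a value
$i^+$ that lies in $V$.

These cases prove (ii). They also prove (i), since $s=i$ excludes Case~1. One of
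the conditions $s=i$ is true, so by Lemma~\ref{lem-race} we can put
$\avoid(G)\simeq\amb(q_0,\ldots,q_{k-1})$.
\end{proof}

\section{A uniform program that is not parametric}\label{sec-tau}

In this section $k=2$, and $W$, $K$, $\tau$ are the types in (\ref{eq-tau}). Let
$e$ be an index with
\[ e\cdot F\simeq w_{1-\avoid(F)}. \]

\begin{thm}\label{thm-tau}
In every PER model:
\begin{enumerate}
\item $e:\sem{K\to W}\xi$ for all $\xi$;
\item $\rel\tau$ is empty for every arity $m\ge2$.
\end{enumerate}
Consequently, $\tau$ is inhabited in $\PER$ and empty in every PER model that is
$m$-parametric for some $m\ge2$. In particular, $\PER$ is not relationally
parametric.
\end{thm}
\begin{proof}
(1) Let $s$ be the state in $\xi$. Every $F:\sem K\xi$ is an element of all
instances of $(E\to W)\to W$, so it is a responder for $\xi$. By
Lemma~\ref{lem-avoid}, $\avoid(F)=1-s$. Thus $e$ sends all elements of $\sem K\xi$
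to the same element $w_s$ of $\sem W\xi$.

(2) Suppose that $\vec u\in\rel\tau$. Choose an $m$-ary environment $\rho$ whose
states $s_1,\ldots,s_m$ are not all equal. Then $\vec u\in\rel{K\to W}\rho$, and
$\rel W\rho$ is empty by Lemma~\ref{lem-states}(\ref{s-W}).

Let $\rho'$ agree with $\rho$ outside $\gamma,\delta$. Since $\rel E\rho'$ is
nonempty by Lemma~\ref{lem-E-rel}, the relation $\rel{E\to W}\rho'$ is empty.
Lemma~\ref{lem-basic}(\ref{b-const}) now gives
$(\const(w_{s_l}))_l\in\rel K\rho$. Applying $\vec u$ to this tuple produces a
tuple in $\rel W\rho$, a contradiction.

In $\PER$, part (1) says that $e:\sem\tau$. In an $m$-parametric model, any
$u:\sem\tau$ would give $(u,\ldots,u)\in\rel\tau$ by (\ref{eq-ie}), contradicting
(2).
\end{proof}

Part (1) holds however the inner quantifiers are cut down. A PER model can thus
exclude $e$ only by a condition on the outermost quantifier. We show next that
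dinaturality is not such a condition.

As in~\cite{BFSS}, write $A(R,R')$ for the interpretation of $A$ in $\PER$ with
$R$ at the negative and $R'$ at the positive occurrences of $\alpha$. With the
structural action on maps, this is a functor that is contravariant in $R$ and
covariant in $R'$. In our case
\[
W(R,R')=\neg R+\neg\neg R',\qquad
K(R,R')=\forall\gamma\,\forall\delta.\,(E\to W(R',R))\to W(R,R').
\]

\begin{prop}\label{prop-dinat}
The family defined by $e$ is dinatural. That is, for every map $f:R\to R'$,
\[ W(R,f)\circ e\circ K(f,R)=W(f,R')\circ e\circ K(R',f) \]
as maps from $K(R',R)$ to $W(R,R')$.
\end{prop}
\begin{proof}
Suppose that $R$ is empty and $R'$ is not. Then $W(R',R)$ is empty, while
$W(R,R')$, and hence $E\to W(R,R')$, is nonempty. So $K(R',R)$ is empty and the
equation holds.

Otherwise, since $f$ exists, $R$ and $R'$ have the same state $s$. On both sides
$e$ returns $w_s=\inj_s(0)$. The action of $W$ on maps takes this to an element
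equivalent to $\inj_s(c)$, for some $c$ in the $s$th summand of $W(R,R')$. This
summand is a negation, so all such $c$ are equivalent. Hence the two sides agree.
\end{proof}

\begin{rem}
If one allows free type variables and only wants (\ref{eq-ie}) to fail in $\PER$,
there is a shallower reason, for which we claim no novelty. Put
$\two=\forall\varepsilon.\,\varepsilon\to\varepsilon\to\varepsilon$. Call
$\pair{a,f,g}$ an \emph{$R$-structure} if $a:R$, $f:R\to R$ and
$g:R\to R\to\sem\two$. Let $Q$ be the least PER that identifies componentwise
equivalent $R$-structures, for every $R$. The program that forms triples is an
element of
\[
\forall\alpha.\,\alpha\to(\alpha\to\alpha)\to(\alpha\to\alpha\to\two)\to\beta
\]
when $\beta$ is interpreted by $Q$. Let $\Delta$ be equality on $\NN$, and let $u$
be the $\Delta$-structure of zero, successor and the equality test. A triple that
is componentwise $\Delta$-equivalent to $u$ is an $R$-structure only for
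$R=\Delta$. So these triples form a whole class of $Q$, which does not contain the
copy of $u$ under the transposition of $0$ and $1$.

This example depends on the way in which $\Delta$ uses up all codes, and its
program is excluded by requiring invariance under isomorphisms. The failure in
Theorem~\ref{thm-tau} concerns the inhabitation of a closed type and, by
Proposition~\ref{prop-dinat}, is not excluded in this way.
\end{rem}

\section{Independence of the arities}\label{sec-arity}

We now modify $\tau$ so that it reacts to one arity only. Fix $n\ge2$. Let
$\vec\alpha=\alpha_1,\ldots,\alpha_{n-1}$, which has $n$ states, and
$\vec\beta=\beta_1,\ldots,\beta_n$, which has $n+1$ states. All these variables
are distinct from each other and from $\gamma,\delta$. Write $W=W(\vec\alpha)$ and
$M=M(\vec\beta)$, and define
\begin{align*}
H_j&=\neg C_j(\vec\alpha)\to W\qquad(j<n),\\
K_n&=\forall\vec\beta\,\forall\gamma\,\forall\delta.\,(M\to E\to W)\to W,\\
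A_n&=K_n\to H_0\to\cdots\to H_{n-1}\to W,\\
\sigma_n&=\forall\vec\alpha.\,A_n.
\end{align*}
The premises have the following effect. In arities below $n$, related inputs for
the $H_j$ force all components to have the same state. In arities above $n$,
related inputs for $K_n$ do so. In arity $n$, neither does.

For a number $F$, let $G_F$ be an index, computed from $F$, with
$G_F\cdot x\simeq F\cdot\const(x)$. Choose $e_n$ such that its proper partial
applications are defined and
\[
e_n\cdot F\cdot h_0\cdot\ldots\cdot h_{n-1}\simeq w_{\tg(h_j\cdot0)},
\qquad\text{where }j=\avoid(G_F).
\]
Here $\avoid$ is the function of Lemma~\ref{lem-avoid} for $k=n$.

\begin{lem}\label{lem-en}
In every PER model:
\begin{enumerate}
\item\label{en-value} if the state of $\vec\alpha$ in $\xi$ is $s$, then $e_n$
returns $w_s$ on all elements of its argument types, and hence $e_n:\sem{A_n}\xi$;
\item\label{en-par} $(e_n,\ldots,e_n)\in\rel{A_n}\rho$ for every $\rho$ of arity
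$m\ne n$;
\item\label{en-fail} $\rel{\sigma_n}$ is empty in arity $n$.
\end{enumerate}
\end{lem}
\begin{proof}
(\ref{en-value}) Let $F:\sem{K_n}\xi$ and $h_i:\sem{H_i}\xi$ for all $i<n$. Let
$\xi'$ agree with $\xi$ outside $\gamma,\delta$. If $x:\sem{E\to W}\xi'$, then
$\const(x):\sem{M\to E\to W}\xi'$, and so $F\cdot\const(x):\sem W\xi$. Thus $G_F$
is a responder for $\xi$, and Lemma~\ref{lem-avoid} gives $j\ne s$.

It follows that $0:\sem{\neg C_j(\vec\alpha)}\xi$. Hence $h_j\cdot0$ is an element
of $\sem W\xi$ and has tag $s$. The number $j$ may depend on the index $F$, but
the final result $w_s$ does not.

(\ref{en-par}) Take related tuples $\vec F\in\rel{K_n}\rho$ and
$\vec h_i\in\rel{H_i}\rho$. Let $s_l$ be the state of $\vec\alpha$ in $\rho_l$. By
(\ref{en-value}), the tuple of results is $(w_{s_l})_l$. By
Lemma~\ref{lem-states}(\ref{s-W}), it is related as soon as $\rel W\rho$ is
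nonempty. We produce a tuple in $\rel W\rho$.

\emph{Case $m<n$.} Some $j<n$ differs from all $s_l$. By
Lemma~\ref{lem-states}(\ref{s-C}), $(0,\ldots,0)\in\rel{\neg C_j(\vec\alpha)}\rho$.
Apply $\vec h_j$ to this tuple.

\emph{Case $m>n$.} Change $\rho$ at $\vec\beta$ to an environment $\rho'$ whose
components exhibit all $n+1$ states of $\vec\beta$. By
Lemma~\ref{lem-states}(\ref{s-M}), $\rel M\rho'$ is empty. By
Lemma~\ref{lem-basic}(\ref{b-const}),
\[ (\const(\const(w_{s_l})))_l\in\rel{M\to E\to W}\rho'. \]
Applying $\vec F$ gives a tuple in $\rel W\rho'=\rel W\rho$.

(\ref{en-fail}) Suppose that $\vec u\in\rel{\sigma_n}$. Choose an $n$-ary
environment $\rho$ in which the states $s_1,\ldots,s_n$ of $\vec\alpha$ are
$0,\ldots,n-1$. Then $\vec u\in\rel{A_n}\rho$, and $\rel W\rho$ is empty. Put
$\vec c=(\const(w_{s_l}))_l$.

Each $\rel{\neg C_j(\vec\alpha)}\rho$ is empty by
Lemma~\ref{lem-states}(\ref{s-C}). So $\vec c\in\rel{H_j}\rho$ for every $j<n$,
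by Lemma~\ref{lem-basic}(\ref{b-const}).

Now let $\rho'$ agree with $\rho$ outside $\vec\beta,\gamma,\delta$. Its $n$
components cannot exhibit all $n+1$ states of $\vec\beta$, so $\rel M\rho'$ is
nonempty. So is $\rel E\rho'$, by Lemma~\ref{lem-E-rel}. Hence
$\rel{M\to E\to W}\rho'$ is empty, and Lemma~\ref{lem-basic}(\ref{b-const}) gives
$\vec c\in\rel{K_n}\rho$.

Applying $\vec u$ to $n+1$ copies of $\vec c$ produces a tuple in $\rel W\rho$, a
contradiction.
\end{proof}

\begin{thm}\label{thm-arity}
Let $n\ge2$ and let $I$ be a set of positive integers. Then $\sigma_n$ is
inhabited in $\PER_I$ if and only if $n\notin I$. Moreover, $\PER_I$ is
$n$-parametric if and only if $n\in I$.
\end{thm}
\begin{proof}
Suppose that $n\notin I$. Lemma~\ref{lem-en}(\ref{en-value},\,\ref{en-par}) and
Lemma~\ref{lem-close} give $e_n:\sem{\sigma_n}$. By
Lemma~\ref{lem-en}(\ref{en-fail}), the $n$-tuple $(e_n,\ldots,e_n)$ is not related,
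so the model is not $n$-parametric.

Suppose that $n\in I$. The model is $n$-parametric by
Proposition~\ref{prop-model}. By (\ref{eq-ie}) and
Lemma~\ref{lem-en}(\ref{en-fail}), $\sigma_n$ is empty.
\end{proof}

The parametricity schema of Plotkin and Abadi~\cite{PA} asserts condition
(\ref{eq-retain}), with $m=2$, for every element of every universal type. It can
be stated in the same way for any arity. With relation variables ranging over all
relations, $\PER_I$ for $I=\{m\ge1\mid m\ne n\}$ satisfies the schemas of all
arities other than $n$, while $e_n$ refutes the schema of arity $n$. Hence, for
each $n\ge2$, the latter is not a consequence of the others.

The differences between the models are also visible in equations between terms.

\begin{cor}
For distinct $I,J\subseteq\{2,3,\ldots\}$, each of $\PER_I$ and $\PER_J$ satisfies
an equation between closed terms that fails in the other. This applies in
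particular to the standard PER model and the parametric model of~\cite{BFSS}.
\end{cor}
\begin{proof}
The two projections $\mathsf{true},\mathsf{false}:\two$ are inequivalent in every
PER model, as one sees by instantiating them with equality on $\NN$. So, for a
closed type $A$, the equation
\[ \lambda z{:}A.\,\mathsf{true}=\lambda z{:}A.\,\mathsf{false} \]
holds exactly when $A$ is empty. Take $n$ in the symmetric difference of $I$ and
$J$, and use $A=\sigma_n$ and $A=\neg\sigma_n$.
\end{proof}

\section{Conclusion}\label{sec-concl}

We have shown that a polymorphic program can be uniform, extensional and dinatural
without being relationally parametric, at a closed type that has no parametric
elements at all. We have also shown that parametricity principles of arities at
least two can be imposed independently of each other. Both results come from one
concurrent program. Its threads are made safe by restriction, and their
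nondeterminism disappears in the final result.

\subsection{Related work}

Restriction, and the rule that combines restrictions whose conditions are
classically exhaustive, are taken from Berger and Tsuiki~\cite{BT}. They use them
to extract total concurrent programs, and do not consider polymorphism. The new
step here is Lemma~\ref{lem-avoid}, which obtains restrictions from the uniformity
of a polymorphic \emph{argument}.

The device of an input that changes after a computation on it has halted is
familiar from the continuity theorem of Kreisel, Lacombe and
Shoenfield~\cite{KLS}. Parallel evaluation also underlies the realizable
propositional formulas of Rose, Ceitin and Jankov; see Plisko's
survey~\cite{Plisko}. Our premises $H_j$ have the shape of the premises of such
formulas, whose realizers, however, need not be extensional. Read as a formula,
$E$ is the standard axiom for intuitionistic Kripke frames of depth at most two.

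The closest results on PER models are those of Hyland, Robinson and
Rosolini~\cite{HRR} on algebraic types, and of Freyd, Robinson and
Rosolini~\cite{FRR1,FRR2} on dinaturality. Theorem~\ref{thm-tau} and
Proposition~\ref{prop-dinat} limit how far these results can be extended. The
construction of $\PER_I$ is that of~\cite{BFSS} with the arity varied. Birkedal
and M{\o}gelberg~\cite{BM} treat the binary case in detail as a model of the logic
of~\cite{PA}.

For simply typed languages with partiality, Sieber~\cite{Sieber} used logical
relations of higher arity to detect non-sequential functions, and
Bucciarelli~\cite{Bucciarelli} used them to separate degrees of parallelism. The
pigeonhole argument for $m<n$ in Lemma~\ref{lem-en} is of the same kind. The
argument for $m>n$, which shows that higher arities do not subsume lower ones,
relies on a quantifier in negative position.

\subsection{Further questions}

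The type $\tau$ has a polymorphic argument. We do not know whether $\PER$ has a
dinatural element that violates binary parametricity at a closed prenex type built
from function types, sums and the natural numbers. Our proofs also leave open
whether unary parametricity follows from parametricity of the other arities.

All our arguments relativize to an oracle. However, Lemma~\ref{lem-avoid} uses the
fact that a terminating computation can be treated as having inspected only
finitely many individual codes. It therefore does not decide whether the PER
models over Scott's graph model or Kleene's second algebra have a closed type that
is inhabited but has no binary parametric element.

\end{document}
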